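# The pseudodifferential characterization of the generalized wave front set, without symbolic calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garetto and Hörmann proved that the $\mathcal G^\infty$-wave front set of a Colombeau generalized function is detected by slow scale micro-elliptic pseudodifferential operators. We give a short, self-contained proof of their theorem. It uses no parametrix, no composition or adjoint formula, and no pseudolocality. When tested against a wave packet, an operator acts as multiplication by a number, up to a smaller term of the same form. We divide by that number, iterate, and integrate over the centre of the packet.

## 1. The theorem and its earlier proofs

### Definitions

We follow [GH]. Let $\Omega\subseteq\mathbb R^n$ be open and $\varepsilon\in(0,1]$. Write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $\hat v(\xi)=\int e^{-iy\cdot\xi}v(y)\,dy$. A subset of the Schwartz space $\mathcal S=\mathcal S(\mathbb R^n)$ is *bounded* if every Schwartz seminorm is bounded on it.

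A net $(u_\varepsilon)$ in $C^\infty(\Omega)$ is *moderate* if each derivative is, on each compact set, $O(\varepsilon^{-N})$ as $\varepsilon\to0$ for some $N$. It is *negligible* if each derivative is, on each compact set, $O(\varepsilon^q)$ for every $q$. The Colombeau algebra $\mathcal G(\Omega)$ consists of moderate nets modulo negligible ones. A class lies in $\mathcal G^\infty(\Omega)$ if, on each compact set, one $N$ serves for all derivatives.

A point $(x_0,\xi_0)\in\Omega\times(\mathbb R^n\setminus0)$ lies outside $\mathrm{WF}_g(u)$ if there are $\phi\in C_c^\infty(\Omega)$ with $\phi(x_0)=1$, a conic neighbourhood $\Gamma$ of $\xi_0$, and $N$ such that
$$
\sup_{\xi\in\Gamma}\,\langle\xi\rangle^l\,|\widehat{\phi u_\varepsilon}(\xi)|=O(\varepsilon^{-N})\qquad\text{for every } l. \tag{1}
$$

A net $\omega_\varepsilon\ge c>0$ is *slow scale* if $\omega_\varepsilon^p\le C_p\,\varepsilon^{-1}$ for every $p\ge0$. A *slow scale symbol* $a$ of order $m$ is represented by smooth functions $a_\varepsilon$ such that, for each compact $K\subset\Omega$, some slow scale net satisfies
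$$
|\partial_\xi^\alpha\partial_x^\beta a_\varepsilon(x,\xi)|\le C_{\alpha\beta}\,\omega_\varepsilon\langle\xi\rangle^{m-|\alpha|}
\qquad(x\in K,\ \text{all }\xi,\varepsilon,\alpha,\beta). \tag{2}
$$
It is *slow scale micro-elliptic* at $(x_0,\xi_0)$, written $(x_0,\xi_0)\in\mathrm{Ell}_{\rm sc}(a)$, if some representative satisfies
$$
|a_\varepsilon(x,\xi)|\ge\langle\xi\rangle^m/s_\varepsilon\qquad\text{for }|\xi|\ge r_\varepsilon \tag{3}
$$
in a fixed conic neighbourhood of $(x_0,\xi_0)$, with $r_\varepsilon$ and $s_\varepsilon$ slow scale. When nothing depends on $\varepsilon$, (2) and (3) define the usual class $S^m$ and the usual ellipticity at a point.

The operator $A=a(x,D)$ acts on compactly supported elements of $\mathcal G(\Omega)$ through
$$
a_\varepsilon(x,D)v_\varepsilon(x)=(2\pi)^{-n}\int e^{ix\cdot\zeta}a_\varepsilon(x,\zeta)\hat v_\varepsilon(\zeta)\,d\zeta .
$$
It is *properly supported* if both projections from the support $Z$ of its kernel to $\Omega$ are proper. It then extends to $\mathcal G(\Omega)$ in the usual way. Given $\theta\in C_c^\infty(\Omega)$, take $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $\operatorname{supp}\theta$ and near $\{y:(x,y)\in Z\text{ for some }x\in\operatorname{supp}\theta\}$. Then
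$$
\theta Au=\theta A(\chi u). \tag{4}
$$
This is an equality of classes. The individual operators $a_\varepsilon(x,D)$ need not be properly supported.

**Theorem 1 (Garetto–Hörmann).** *Let $u\in\mathcal G(\Omega)$, $m\in\mathbb R$ and $(x_0,\xi_0)\in\Omega\times(\mathbb R^n\setminus0)$. The following are equivalent.*

- **(a)** $(x_0,\xi_0)\notin\mathrm{WF}_g(u)$.
- **(b)** *$Bu\in\mathcal G^\infty(\Omega)$ for some properly supported $B=b(x,D)$ whose symbol $b\in S^m$ is independent of $\varepsilon$ and elliptic at $(x_0,\xi_0)$.*
- **(c)** *$Au\in\mathcal G^\infty(\Omega)$ for some properly supported $A=a(x,D)$ with a slow scale symbol of order $m$ and $(x_0,\xi_0)\in\mathrm{Ell}_{\rm sc}(a)$.*

For $m=0$, the sets of points where (b) and (c) fail are by definition $\mathrm W_{\rm cl}(u)$ and $\mathrm W_{\rm sc}(u)$. Theorem 1 is therefore the main result
$$\mathrm{WF}_g(u)=\mathrm W_{\rm cl}(u)=\mathrm W_{\rm sc}(u)$$
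of [GH, Theorems 2.9 and 2.11], together with its version for arbitrary order [GH, Remark 1.7]. The implication (b)⇒(c) is trivial and (a)⇒(b) is easy. The substance is (c)⇒(a).

### Earlier proofs

The proof in [GH] rests on the generalized symbolic calculus and the parametrix construction of Garetto, Gramchev and Oberguggenberger [GGO]. It introduces symbols of refined order and their microsupports. One parametrix argument shows that $\mathrm W_{\rm sc}(u)$ projects onto the singular support. A second shows that operators are microlocal for $\mathrm W_{\rm sc}$. An off-diagonal kernel estimate then gives (1). Garetto [G] extends the theorem to basic functionals in the dual of a Colombeau algebra by the same scheme.

One can shorten that route by using a microlocal parametrix, as is customary for distributions. This still requires the composition theorem and symbol estimates for $1/a_\varepsilon$, with control of $\varepsilon$ at every order.

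For differential operators, Hörmann, Oberguggenberger and Pilipović [HOP] avoid the calculus. Following Hörmander [H, Theorem 8.3.1], they construct approximate solutions of the transposed equation. Their construction uses locality and the finite Leibniz formula, so it does not cover (c). I know of no earlier proof of Theorem 1 that avoids the calculus and the parametrix.

### What is new

The contribution is a direct proof of (c)⇒(a), consisting of one elementary lemma and one induction. It uses only Fourier inversion, the continuity of the Fourier transform on $\mathcal S$, and integration by parts. Two features make it short.

- We divide by the number $a_\varepsilon(x,\xi)$ at a fixed point $(x,\xi)$. The function $1/a_\varepsilon$ is never differentiated, cut off or quantized.
- The induction changes only the test function and stays at the same $(\varepsilon,x,\xi)$. No nested neighbourhoods or cones are needed.

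The tools have classical sources. Wave packets at scale $|\xi|^{-1/2}$, and the fact that a pseudodifferential operator acts on them to leading order by its symbol, go back to Weinstein [W] and Córdoba–Fefferman [CF]. Lemma 2 is a uniform version of that fact, proved here from scratch. Wave packet descriptions of the distributional wave front set are given in [F, Theorem 3.22] and [KKI]. Induction on the decay rate over all windows is used for Schrödinger equations in [KI]. Our proof of (a)⇒(b) is a variant of the standard one used in [GH]. No result of these papers is assumed.

## 2. Freezing the symbol

For $(x,\xi)\in\mathbb R^{2n}$ put $\lambda=\langle\xi\rangle^{1/2}\ge1$. For a bounded continuous function $v$ and $g\in\mathcal S$, define
$$
Wv(g)=W_{x,\xi}v(g)=\int v(x+w/\lambda)\,e^{-i(x+w/\lambda)\cdot\xi}\,g(w)\,dw .
$$

**Lemma 2.** *Suppose $|\partial_\zeta^\alpha\partial_y^\beta a(y,\zeta)|\le C_{\alpha\beta}\langle\zeta\rangle^{m-|\alpha|}$ on $\mathbb R^{2n}$ for all $\alpha,\beta$. For each $(x,\xi)$ there is a map $R=R_{x,\xi}:\mathcal S\to\mathcal S$ such that, for $v\in C_c^\infty(\mathbb R^n)$,*
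$$
W\big(a(\cdot,D)v\big)(g)=a(x,\xi)\,Wv(g)+\lambda^{2m-1}\,Wv(Rg). \tag{5}
$$
*If $g$ ranges over a bounded set $\mathcal B\subset\mathcal S$, then all $R_{x,\xi}g$ lie in a bounded set that depends only on $\mathcal B$, $m$ and the constants $C_{\alpha\beta}$.*

*Proof.* Define
$$
r(w,\eta)=\lambda^{1-2m}\big(a(x+w/\lambda,\ \xi-\lambda\eta)-a(x,\xi)\big),\qquad
\widehat{Rg}(\eta)=\int e^{-iw\cdot\eta}\,r(w,\eta)\,g(w)\,dw .
$$

Put $\zeta=\xi-\lambda\eta$. Then
$$|\langle\zeta\rangle-\lambda^2|\le\lambda|\eta|\le\tfrac12(\lambda^2+|\eta|^2),$$
so each of $\langle\zeta\rangle$ and $\lambda^2$ is at most $2\langle\eta\rangle^2$ times the other. For $|\alpha|+|\beta|\ge1$, the chain rule therefore gives
$$
|\partial_\eta^\alpha\partial_w^\beta r|
\le C\lambda^{1-2m+|\alpha|-|\beta|}\langle\zeta\rangle^{m-|\alpha|}
\le C'\lambda^{1-|\alpha|-|\beta|}\langle\eta\rangle^{2|m|+2|\alpha|}
\le C'\langle\eta\rangle^{2|m|+2|\alpha|}.
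$$
Since $r(0,0)=0$, the mean value theorem also gives $|r|\le C\langle w\rangle\langle\eta\rangle^{2|m|+3}$.

Integrating by parts, we obtain for $g\in\mathcal B$ and every $L\in\mathbb N$
$$
\langle\eta\rangle^{2L}\,|\partial_\eta^\alpha\widehat{Rg}(\eta)|
\le\int\Big|(1-\Delta_w)^L\big[g(w)\,(\partial_\eta-iw)^\alpha r(w,\eta)\big]\Big|\,dw
\le C_{\alpha,L,\mathcal B}\,\langle\eta\rangle^{2|m|+2|\alpha|+3}.
$$
The exponent on the right does not depend on $L$, and the constant does not depend on $(x,\xi)$. Hence $\widehat{Rg}$, and with it $Rg$, stays in a bounded subset of $\mathcal S$.

Finally, with $\eta=(\xi-\zeta)/\lambda$, Fubini's theorem gives
$$
W\big(a(\cdot,D)v\big)(g)=(2\pi)^{-n}\int\hat v(\zeta)\,e^{ix\cdot(\zeta-\xi)}
\left[\int e^{-iw\cdot\eta}\,a(x+w/\lambda,\zeta)\,g(w)\,dw\right]d\zeta .
$$
The bracket equals $\hat h(\eta)$, where $h=a(x,\xi)g+\lambda^{2m-1}Rg$. The same formula, with the symbol $1$ and the test function $h$, shows that the right side is $Wv(h)$. This is (5). ∎

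## 3. Proof of (c)⇒(a)

**Setup.** Fix a representative $(a_\varepsilon)$ satisfying (3). Choose $\theta\in C_c^\infty(\Omega)$ equal to $1$ near $x_0$, and $\chi$ as in (4). Replace $a_\varepsilon$ by $\theta a_\varepsilon$, extended by zero to $\mathbb R^{2n}$, and put
$$v_\varepsilon=\chi u_\varepsilon,\qquad f_\varepsilon=a_\varepsilon(\cdot,D)v_\varepsilon .$$
The net $f_\varepsilon$ is supported in $\operatorname{supp}\theta$, and by (4) it represents $\theta Au\in\mathcal G^\infty(\Omega)$. So there is one $N$ with
$$
\|v_\varepsilon\|_\infty=O(\varepsilon^{-N}),\qquad \|\partial^\alpha f_\varepsilon\|_\infty=O(\varepsilon^{-N})\quad\text{for all }\alpha. \tag{6}
$$

Estimate (2) now holds on all of $\mathbb R^{2n}$. Replace its net $\omega_\varepsilon$ by the slow scale net $1+\omega_\varepsilon+r_\varepsilon+s_\varepsilon$. By (3), there are a ball $U=\{|x-x_0|<2\delta\}$ on which $\theta=\chi=1$ and a conic neighbourhood $\Gamma$ of $\xi_0$ such that
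$$
|a_\varepsilon(x,\xi)|\ge\lambda^{2m}/\omega_\varepsilon\qquad\text{if }(x,\xi)\in U\times\Gamma\text{ and }\lambda\ge\omega_\varepsilon. \tag{7}
$$

Below, $X=O(Y)$ means that for each bounded $\mathcal B\subset\mathcal S$ there are $C,\varepsilon_0>0$ with $|X|\le CY$ for all $g\in\mathcal B$, $(x,\xi)\in U\times\Gamma$ and $\varepsilon\le\varepsilon_0$. The constants $C$ and $\varepsilon_0$ may depend on the order of decay $j$, but $N$, $U$ and $\Gamma$ stay fixed.

**Step 1: decay for $f_\varepsilon$.** Integration by parts gives
$$
|Wf_\varepsilon(g)|\le\langle\xi/\lambda\rangle^{-2L}\int\big|(1-\Delta_w)^L[f_\varepsilon(x+w/\lambda)\,g(w)]\big|\,dw .
$$
The integral is $O(\varepsilon^{-N})$ by (6), and $\langle\xi/\lambda\rangle\ge\langle\xi\rangle/\lambda=\lambda$. Hence
$$
Wf_\varepsilon(g)=O(\varepsilon^{-N}\lambda^{-j})\qquad\text{for every }j. \tag{8}
$$

**Step 2: divide and iterate.** We prove by induction that
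$$
Wv_\varepsilon(g)=O\big(\varepsilon^{-N}(\omega_\varepsilon^2/\lambda)^j\big),\qquad j=0,1,2,\dots \tag{9}
$$
The case $j=0$ holds because $|Wv_\varepsilon(g)|\le\|v_\varepsilon\|_\infty\|g\|_{L^1}$. Where $\lambda<\omega_\varepsilon$ we have $\omega_\varepsilon^2/\lambda\ge1$, so there the case $j=0$ implies all the others.

Where $\lambda\ge\omega_\varepsilon$, apply Lemma 2 to $a_\varepsilon/\omega_\varepsilon$, whose symbol bounds do not depend on $\varepsilon$:
$$
Wf_\varepsilon(g)=a_\varepsilon(x,\xi)\,Wv_\varepsilon(g)+\omega_\varepsilon\lambda^{2m-1}\,Wv_\varepsilon(Rg). \tag{10}
$$
Dividing by $a_\varepsilon(x,\xi)$ and using (7), we get
$$
|Wv_\varepsilon(g)|\le\omega_\varepsilon\lambda^{-2m}\,|Wf_\varepsilon(g)|+\frac{\omega_\varepsilon^2}{\lambda}\,|Wv_\varepsilon(Rg)| .
$$
Assume (9) for $j$. As $g$ ranges over a bounded set and $\varepsilon,x,\xi$ vary, $Rg$ stays in a bounded set. So the second term is $O(\varepsilon^{-N}(\omega_\varepsilon^2/\lambda)^{j+1})$. The first term has the same bound, by (8) and $\omega_\varepsilon\ge1$. This proves (9).

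Since $\omega_\varepsilon$ is slow scale, $\omega_\varepsilon^{2j}\le C_j\varepsilon^{-1}$. Thus
$$
Wv_\varepsilon(g)=O(\varepsilon^{-N-1}\lambda^{-j})\qquad\text{for every }j. \tag{11}
$$

**Step 3: integrate over $x$.** Take any smooth $\phi$ supported in $\{|x-x_0|<\delta\}$ with $\phi(x_0)=1$. Take a smooth $h$ supported in $\{|w|<\delta\}$ with $\int h=1$. The functions
$$g_{x,\xi}(w)=\phi(x+w/\lambda)\,h(w)$$
form a bounded subset of $\mathcal S$ and vanish identically for $x\notin U$. Since $\phi v_\varepsilon=\phi u_\varepsilon$,
$$
\int_U W_{x,\xi}v_\varepsilon(g_{x,\xi})\,dx
=\int h(w)\int_{\mathbb R^n}(\phi u_\varepsilon)(x+w/\lambda)\,e^{-i(x+w/\lambda)\cdot\xi}\,dx\,dw
=\widehat{\phi u_\varepsilon}(\xi).
$$
By (11), the left side is $O(\varepsilon^{-N-1}\langle\xi\rangle^{-j/2})$ on $\Gamma$ for every $j$. This is (1), with $N+1$ in place of $N$. ∎

## 4. Proof of (a)⇒(b)

Let $\phi$, $\Gamma$ and $N$ be as in (1). Choose $p\in C^\infty(\mathbb R^n)$ supported in $\Gamma$, homogeneous of degree $m$ for $|\xi|\ge1$, with $p(\xi_0/|\xi_0|)=1$. Put
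$$Bv=\phi\;p(D)(\phi v).$$
The kernel of $B$ has compact support in $\Omega\times\Omega$, so $B$ is properly supported. By (1),
$$
\|\partial^\alpha p(D)(\phi u_\varepsilon)\|_\infty\le\int_\Gamma|\xi^\alpha p(\xi)\,\widehat{\phi u_\varepsilon}(\xi)|\,d\xi=O(\varepsilon^{-N})\qquad\text{for all }\alpha .
$$
Hence $Bu\in\mathcal G^\infty(\Omega)$.

Inserting $\widehat{\phi v}=(2\pi)^{-n}\hat\phi*\hat v$ shows that $B=b(x,D)$, where
$$
b(x,\xi)=(2\pi)^{-n}\phi(x)\int e^{ix\cdot\eta}\,p(\xi+\eta)\,\hat\phi(\eta)\,d\eta .
$$
Differentiating under the integral and using $\langle\xi+\eta\rangle^t\le2^{|t|}\langle\xi\rangle^t\langle\eta\rangle^{|t|}$, we see that $b\in S^m$. The same inequality and the mean value theorem give $|p(\xi+\eta)-p(\xi)|\le C\langle\xi\rangle^{m-1}\langle\eta\rangle^{|m|+2}$. Therefore
$$|b(x,\xi)-\phi(x)^2p(\xi)|\le C\langle\xi\rangle^{m-1},$$
and $b$ is elliptic at $(x_0,\xi_0)$.

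Constant positive nets are slow scale, so (b) implies (c). Theorem 1 is proved. ∎

## 5. Noncharacteristic regularity

This section is not needed for Theorem 1. It shows that the same argument also gives the noncharacteristic regularity theorem [GH, Theorem 3.1], still without any calculus.

**Corollary 3.** *If $A=a(x,D)$ is properly supported with a slow scale symbol of any order, and $u\in\mathcal G(\Omega)$, then*
$$
\mathrm{WF}_g(Au)\subseteq\mathrm{WF}_g(u)\subseteq\mathrm{WF}_g(Au)\cup\mathrm{Ell}_{\rm sc}(a)^{\mathrm c}.
$$

*Proof.* Fix $(x_0,\xi_0)$. The proof of Theorem 1 shows that if (1) holds for one $\phi$, then, after changing $\Gamma$ and $N$, it holds for cut-offs with arbitrarily small support. So condition (a) depends only on $u$ near $x_0$.

Let $(v_\varepsilon)$ be a moderate net supported in a fixed compact subset of $\Omega$, with class $v$. Say that it has *packet decay* if, for some $N$ and some conic neighbourhood $U\times\Gamma$ of $(x_0,\xi_0)$,
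$$Wv_\varepsilon(g)=O(\varepsilon^{-N}\lambda^{-j})\qquad\text{for every }j.$$
Packet decay is equivalent to $(x_0,\xi_0)\notin\mathrm{WF}_g(v)$. One direction is Step 3. For the other, take the operator $B$ that Section 4 gives for $v$, and apply Steps 1 and 2 with $a_\varepsilon=b$ and $f_\varepsilon=Bv_\varepsilon$. No localization is needed, because $b$ has compact support in $x$.

Now localize $A$ and $u$ as in Section 3. The resulting nets $v_\varepsilon$ and $f_\varepsilon$ represent $u$ and $Au$ near $x_0$. They satisfy (10) at every $(x,\xi)$, since Lemma 2 does not require ellipticity.

If $v_\varepsilon$ has packet decay, then so does $f_\varepsilon$, because (10) and (2) give
$$|Wf_\varepsilon(g)|\le C\varepsilon^{-1}\lambda^{2m}\big(|Wv_\varepsilon(g)|+|Wv_\varepsilon(Rg)|\big).$$
This proves the first inclusion.

Suppose instead that $f_\varepsilon$ has packet decay and $(x_0,\xi_0)\in\mathrm{Ell}_{\rm sc}(a)$. Then (7) and (8) hold on a common conic neighbourhood, and we may enlarge $N$ so that $\|v_\varepsilon\|_\infty=O(\varepsilon^{-N})$. Step 2 now gives packet decay for $v_\varepsilon$. This proves the second inclusion. ∎
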